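\documentclass[11pt,reqno,tbtags,a4paper]{amsart}
\usepackage{amssymb}

\title[A short proof of a.s.\ convergence for P\'olya urns]
{A short proof of a.s.\ convergence for P\'olya urns of random walk type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bbR{\mathbb R}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\cF{\mathcal F}
\newcommand\tmu{\widetilde\mu}
\newcommand\gf{\varphi}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\tr{^{\mathsf t}}
\newcommand\norm[1]{\|#1\|}
\newcommand\asto{\overset{\mathrm{a.s.}}{\longrightarrow}}
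\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

\begin{document}

\begin{abstract}
Janson proved that the colour distribution in a P\'olya urn of random walk
type is a.s.\ asymptotically normal whenever the offsets have a finite second
moment. We give a short proof, for both versions of the urn, every dimension
and every initial composition. It rests on one observation: for an urn started
at the origin, an energy distance between the colour distribution and its mean
is dominated by a nonnegative supermartingale. This distance is thus a.s.\
bounded, and it vanishes after rescaling. The same proof gives stable limits.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

The composition of an urn with colours in $\bbR^d$, $d\ge1$, is a non-zero
finite Borel measure $\mu$ on $\bbR^d$, and its colour distribution is
$\tmu:=\mu/\mu(\bbR^d)$. Fix an initial composition $\mu_0$ and a random vector
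$\eta\in\bbR^d$, the \emph{offset}, with distribution $\nu$. At step $n\ge1$ we
draw a colour $X_n$, whose conditional distribution given the past is
$\tmu_{n-1}$, and let $\mu_n:=\mu_{n-1}+R_n$, where
\begin{equation}\label{R}
 R_n:=\delta_{X_n+\eta_n}\quad\text{(SBARW)}
 \qquad\text{or}\qquad
 R_n:=\delta_{X_n}*\nu\quad\text{(DARW)}.
\end{equation}
Here $\eta_n$ is a copy of $\eta$ that is independent of the past and $X_n$.
The names of the two types, taken from \cite{Janson}, stand for \emph{single ball
addition} and \emph{deterministic addition random walk} P\'olya urns.

For $a>0$ and $b\in\bbR^d$, let $\Theta_{a,b}(\mu)$ be the image of a measure
$\mu$ under $x\mapsto(x-b)/a$. Our purpose is to give a simple proof of the main
theorem of Janson \cite[Theorem 1.1]{Janson}.

\begin{theorem}[Janson]\label{TP}
Let $(\mu_n)$ be an SBARW or DARW P\'olya urn, started from any non-zero finite
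measure $\mu_0$ on $\bbR^d$. If\/ $\E|\eta|^2<\infty$ and $m:=\E\eta$, then
\begin{equation}\label{tp}
 \Theta_{\sqrt{\log n},\,m\log n}(\tmu_n)\asto N\bigl(0,\E[\eta\eta\tr]\bigr),
 \qquad n\to\infty,
\end{equation}
in the sense of weak convergence of probability measures on $\bbR^d$.
\end{theorem}

For DARW urns, convergence in probability is due to Bandyopadhyay and Thacker
\cite{BTinfty,BTnew} and to Mailler and Marckert \cite{MM}; the latter also
obtained a.s.\ convergence under an exponential moment condition. The proof in
\cite{Janson}, which builds on Uchiyama \cite{Uchiyama}, represents the urn as a
branching random walk on a random tree. It shows that a martingale of Fourier
transforms converges uniformly near 0, by computing its covariances,
differentiating them, and using martingale convergence in a Sobolev space.
General $\mu_0$ are then treated by a coupling and the Chinese restaurant process.

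A second method was found by Blanc-Renaudie \cite{BR}, in order to prove stable
limits. He divides time into blocks and space into small boxes, applies
Bernstein's inequality in each box, bounds the tails separately, and chains the
resulting couplings. His theorem is stated for the SBARW urn started with one
ball and without centring, so it includes Theorem~\ref{TP} for that urn when
$m=0$; he notes that the method applies to DARW urns too.

We use instead a single real-valued supermartingale. It shows that, when $\mu_0$
is concentrated at 0, a weighted $L^2$ distance between the characteristic
functions of $\tmu_n$ and $\E\tmu_n$ is a.s.\ bounded (Lemma~\ref{Lkey}).
Rescaling by $a$ multiplies this distance by $a^{-1/4}$, so $\tmu_n$ has the same
scaling limit as its mean. A general $\mu_0$ only adds a tight term to the
colour. The two types of urn and all dimensions are treated together, and we need
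no trees, covariance formulas, uniform convergence, discretization or
concentration inequalities. From martingale theory we use only that a
nonnegative supermartingale $(S_n)$ satisfies the maximal inequality
\begin{equation}\label{max}
 \P\Bigl(\sup_{n\ge0}S_n>x\Bigr)\le \E S_0/x,\qquad x>0.
\end{equation}

\begin{remark}
The tools are known; the contribution is Lemma~\ref{Lkey} and the observation
that it suffices. The Fourier recursion and the product formula for the mean
below appear in \cite{BTinfty,MM,Janson}, and the use of a Hilbert norm on the
Fourier transforms follows \cite{Janson}. That convolution does not amplify
earlier errors is used also in \cite{BR}. The square of our distance is, up to a
constant, an energy distance of Sz\'ekely, see \cite{SR}, and the use of metrics
that scale homogeneously and contract under convolution goes back to Zolotarev
\cite{Zolotarev}. The supermartingale is built as in Robbins and Siegmund
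\cite{RS}. For measure-valued urns viewed as stochastic approximations, see
\cite{MV}; for an energy distance in the study of another stochastic
approximation of distributions, see \cite{Rowland}.
\end{remark}

Section~\ref{SPolya} records two immediate properties of the urns.
Section~\ref{Sorigin} contains the estimates, and Theorem~\ref{TP} is deduced in
Section~\ref{Spf}. Section~\ref{Sstable}, which is not needed for
Theorem~\ref{TP}, treats offsets with heavier tails.

\section{P\'olya urns}\label{SPolya}

Let $\cF_n$ be the $\sigma$-field generated by the first $n$ steps, and put
\[
 \rho:=\mu_0(\bbR^d),\qquad p_n:=\frac1{n+\rho},\qquad
 t_n:=\sum_{k=1}^np_k=\log n+O(1).
\]
Each $R_n$ is a probability measure, so $\mu_n$ has mass $n+\rho$. Hence, for both
types of urn,
\begin{equation}\label{rec}
 \tmu_n=(1-p_n)\tmu_{n-1}+p_nR_n,
 \qquad
 \E(R_n\mid\cF_{n-1})=\tmu_{n-1}*\nu.
\end{equation}

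Furthermore, \emph{a linear image of an urn is an urn of the same type}. Indeed,
let $L$ be a linear map and write $L\mu$ for the image of a measure $\mu$. Then
$LX_n$ has conditional distribution $L\tmu_{n-1}$, and $LR_n$ equals
$\delta_{LX_n+L\eta_n}$ or $\delta_{LX_n}*L\nu$, respectively. Thus $(L\mu_n)$ is
an urn with initial composition $L\mu_0$ and offset $L\eta$.

\section{Urns started at the origin}\label{Sorigin}

In this section $\mu_0=\rho\delta_0$. Let $f_n$, $r_n$ and $\gf$ be the
characteristic functions of $\tmu_n$, $R_n$ and $\nu$; we often omit their argument
$s\in\bbR^d$. Then $f_0=1$, and \eqref{rec} says that
\begin{equation}\label{frec}
 f_n=c_nf_{n-1}+p_n\xi_n,\qquad \E(\xi_n\mid\cF_{n-1})=0,
\end{equation}
where $c_n:=1-p_n+p_n\gf$ and $\xi_n:=r_n-\gf f_{n-1}$. Note that $c_n$ is
deterministic and $|c_n|\le1$. Taking expectations gives
\begin{equation}\label{g}
 g_n:=\E f_n=\prod_{k=1}^nc_k.
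\end{equation}
We shall use the elementary inequality
\begin{equation}\label{prod}
 \Bigl|\prod_kz_k-\prod_kw_k\Bigr|\le\sum_k|z_k-w_k|,
 \qquad |z_k|,|w_k|\le1.
\end{equation}

\begin{lemma}\label{Lmean}
If $s_n\to0$, then $g_n(s_n)=n^{\gf(s_n)-1}+o(1)$.
\end{lemma}

\begin{proof}
Let $z:=\gf(s_n)-1$, so that $\Re z\le0$ and $z\to0$. Since $|1+w-e^w|\le|w|^2$
when $\Re w\le0$, \eqref{g} and \eqref{prod} give
$|g_n(s_n)-e^{t_nz}|\le|z|^2\sum_kp_k^2\to0$.
Moreover, $e^{t_nz}=(1+o(1))n^z$ and $|n^z|\le1$.
\end{proof}

For a measurable function $u:\bbR^d\to\mathbb C$, define
\begin{equation}\label{norm}
 \norm u^2:=\int_{\bbR^d}\frac{|u(s)|^2}{|s|^{d+1/2}}\dd s\in[0,\infty].
\end{equation}
A change of variables shows that
\begin{equation}\label{scale}
 \norm{u(\cdot/a)}=a^{-1/4}\norm u,\qquad a>0.
\end{equation}

\begin{lemma}\label{Lkey}
If\/ $\E|\eta|<\infty$, then $\sup_n\norm{f_n-g_n}<\infty$ a.s.
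\end{lemma}

\begin{proof}
Let $D_n:=f_n-g_n$. Then $D_0=0$ and $D_n=c_nD_{n-1}+p_n\xi_n$. Since $|c_n|\le1$
and $\xi_n$ has conditional mean 0, we have for each $s$
\[
 \E\bigl(|D_n|^2\mid\cF_{n-1}\bigr)
 \le|D_{n-1}|^2+p_n^2\E\bigl(|\xi_n|^2\mid\cF_{n-1}\bigr).
\]
Integrating over $s$, we obtain by Tonelli's theorem
\begin{equation}\label{drift}
 \E\bigl(\norm{D_n}^2\mid\cF_{n-1}\bigr)
 \le\norm{D_{n-1}}^2+p_n^2\E\bigl(\norm{\xi_n}^2\mid\cF_{n-1}\bigr).
\end{equation}

Next, $\gf f_{n-1}=\E(r_n\mid\cF_{n-1})$ approximates $r_n$ in mean square at
least as well as the constant 1 does. Using also $|r_n|\le1$, and then
\eqref{g} and \eqref{prod}, we find
\[
 \E|\xi_n|^2\le\E|r_n-1|^2\le2-2\Re\E r_n
 \le2|1-\gf g_{n-1}|\le2(1+t_n)|1-\gf|.
\]
Since $|1-\gf(s)|\le\min(2,|s|\E|\eta|)$, the integral
$K:=\int|1-\gf(s)|\,|s|^{-d-1/2}\dd s$ is finite. Consequently,
\begin{equation}\label{sum}
 \sum_{n=1}^\infty p_n^2\E\norm{\xi_n}^2
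 \le2K\sum_{n=1}^\infty\frac{1+t_n}{(n+\rho)^2}<\infty.
\end{equation}
By \eqref{drift} and \eqref{sum},
\[
 S_n:=\norm{D_n}^2+\sum_{k>n}p_k^2\E\bigl(\norm{\xi_k}^2\mid\cF_n\bigr)
\]
is a nonnegative supermartingale with $\E S_0<\infty$. It is a.s.\ bounded by
\eqref{max}, and it dominates $\norm{D_n}^2$.
\end{proof}

\section{Proof of Theorem \ref{TP}}\label{Spf}

For $n\ge2$, write $a_n:=\sqrt{\log n}$, $b_n:=m\log n$ and
$\Theta_n:=\Theta_{a_n,b_n}$. Let $\Sigma:=\E[\eta\eta\tr]$, which may be singular,
and $\Lambda:=N(0,\Sigma)$.

\begin{proof}[Proof of Theorem \ref{TP}]
\emph{Step 1: $\mu_0=\rho\delta_0$.}
We have $\gf(s)-1=\ii s\cdot m-\frac12s\tr\Sigma s+o(|s|^2)$ as $s\to0$. Hence
Lemma~\ref{Lmean} gives, for each fixed $s$,
\begin{equation}\label{clt}
 e^{-\ii s\cdot b_n/a_n}g_n(s/a_n)\to e^{-s\tr\Sigma s/2}=\widehat\Lambda(s).
\end{equation}
Let $h$ be a smooth function on $\bbR^d$ with compact support. By Fourier
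inversion, $h(x)=\int H(s)e^{\ii s\cdot x}\dd s$ with $H$ rapidly decreasing, and
thus
\begin{equation}\label{test}
 \int h\dd\Theta_n(\tmu_n)=\int H(s)e^{-\ii s\cdot b_n/a_n}f_n(s/a_n)\dd s.
\end{equation}
With $g_n$ in place of $f_n$, the right-hand side converges to
$\int H\widehat\Lambda\dd s=\int h\dd\Lambda$, by \eqref{clt} and dominated
convergence. By the Cauchy--Schwarz inequality and \eqref{scale}, the error made
in this replacement is at most
\begin{equation}\label{error}
 \Bigl(\int|H(s)|^2|s|^{d+1/2}\dd s\Bigr)^{1/2}a_n^{-1/4}\,\norm{f_n-g_n}.
\end{equation}
This tends to 0 on the event $\{\sup_n\norm{f_n-g_n}<\infty\}$, which does not
depend on $h$ and has probability 1 by Lemma~\ref{Lkey}. On this event,
$\int h\dd\Theta_n(\tmu_n)\to\int h\dd\Lambda$ for every such $h$. As all these
measures are probability measures, $\Theta_n(\tmu_n)\to\Lambda$ weakly.

\smallskip\noindent
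\emph{Step 2: General $\mu_0$.}
We record the initial colour and the accumulated offsets in separate coordinates.
Let $(\lambda_n)$ be the urn of the same type on $\bbR^d\times\bbR^d$ with initial
composition $\mu_0\otimes\delta_0$ and offset $(0,\eta)$. By
Section~\ref{SPolya}, we may take $(\mu_n)$ to be its image under
$(x,y)\mapsto x+y$, and its two marginals $(\mu_n')$ and $(\mu_n'')$ are urns too.

The second marginal starts from $\rho\delta_0$ and has offset $\eta$, so
$\Theta_n(\tmu_n'')\to\Lambda$ a.s.\ by Step~1.

The first marginal starts from $\mu_0$ and has offset 0. (It is the urn of
Blackwell and MacQueen \cite{BM}.) By \eqref{rec}, $\tmu_n'(A)$ is a martingale for
every Borel set $A$. Let $T_j:=\sup_n\tmu_n'\{x:|x|>j\}$. For every
$\varepsilon>0$, \eqref{max} yields
\[
 \P(T_j>\varepsilon)\le\varepsilon^{-1}\tmu_0\{x:|x|>j\}\to0,\qquad j\to\infty.
\]
Since $T_j$ is non-increasing in $j$, it follows that $T_j\to0$ a.s. In other words,
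the sequence $(\tmu_n')$ is a.s.\ tight.

Fix a realization of $(\lambda_n)$ with both properties, and let $(U_n,V_n)$ have
distribution $\widetilde\lambda_n$. Then $U_n/a_n\to0$ in probability and
$(V_n-b_n)/a_n\dto\Lambda$. By Slutsky's theorem, $(U_n+V_n-b_n)/a_n\dto\Lambda$.
Since $U_n+V_n$ has distribution $\tmu_n$, this proves \eqref{tp}.
\end{proof}

\section{Stable limits}\label{Sstable}

The second moment was used only in \eqref{clt}, and the proof gives the following
more general result.

\begin{theorem}\label{Tgen}
Let $(\mu_n)$ be an SBARW or DARW P\'olya urn with any initial composition, and
suppose that $\E|\eta|^\gamma<\infty$ for some $\gamma\in(0,1]$. Let
$a_n\to\infty$, $b_n\in\bbR^d$ and a probability measure $\Lambda$ satisfy
\begin{equation}\label{hyp}
 e^{-\ii s\cdot b_n/a_n}\,n^{\gf(s/a_n)-1}\to\widehat\Lambda(s),
 \qquad s\in\bbR^d.
\end{equation}
Then $\Theta_{a_n,b_n}(\tmu_n)\to\Lambda$ weakly, a.s.
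\end{theorem}

\begin{proof}
Replace the exponent $d+1/2$ by $d+\gamma/2$ throughout. The integral $K$ remains
finite, because
\begin{equation}\label{holder}
 |1-\gf(s)|\le2\min\bigl(1,|s|^\gamma\E|\eta|^\gamma\bigr),
\end{equation}
so the conclusion of Lemma~\ref{Lkey} holds. The factor $a_n^{-1/4}$ in
\eqref{error} becomes $a_n^{-\gamma/4}$, and the left-hand side of \eqref{clt}
tends to $\widehat\Lambda(s)$ by Lemma~\ref{Lmean} and \eqref{hyp}. Nothing else
changes.
\end{proof}

\begin{example}
Note that $n^{\gf-1}$ is the characteristic function of $\eta_1+\dots+\eta_{N_n}$,
where $N_n$ is Poisson with mean $\log n$ and independent of the offsets. Suppose
that $k^{-\beta}(\eta_1+\dots+\eta_k)\dto\Lambda$ for some $\beta>0$, and that
$\eta$ has a finite moment of some positive order. (The latter is automatic in the
domain of attraction of a stable law.) Since $N_n/\log n\to1$ in probability,
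\eqref{hyp} holds with $a_n=(\log n)^\beta$ and $b_n=0$. We thus recover the stable
limits asked for in \cite[Problem 11.1]{Janson} and first proved by
Blanc-Renaudie \cite{BR}, now for both types of urn and every $\mu_0$.
\end{example}

\end{document}
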